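\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}

\newcommand{\op}{\operatorname}
\newcommand{\Inv}{\op{Inv}}
\newcommand{\HH}{\op{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Cohomological invariants of pointed hyperelliptic curves}
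\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g\geq 2$ and let $p$ be a prime. We study the mod $p$ cohomological invariants of the stacks $\sH_{g,n}$ of $n$-pointed hyperelliptic curves over an algebraically closed field. In characteristic zero we prove, for all $g$ and $p$, that they form a finite group if and only if $n\leq 9$. We compute them for every $n$ in a range of degrees that grows linearly with $g$, and in all degrees when $g$ is even and $n\leq 3$.
\end{abstract}

\section{Introduction}

\begin{notation}
The base field $k_0$ is algebraically closed of characteristic different from $2$, and $p\neq\op{char}(k_0)$ is a prime. We always have $g\geq2$ and $n\geq1$. For a field $F\supset k_0$ we write $\HH^\bullet(F)$ for Galois cohomology with coefficients in $\Lambda=\Z/p^m\Z$, trivializing twists by a choice of roots of unity. In the theorems $m=1$. The class of $a\in F^*$ is written $\{a\}$; it satisfies $\{a\}^2=0$.
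\end{notation}

A cohomological invariant of an algebraic stack attaches to each object over a field $F$ a class in $\HH^\bullet(F)$, compatibly with field extensions and specializations \cite{PirStacks}. Pirisi \cite{PirEven} computed the invariants of the stack $\sH_g$ of smooth hyperelliptic curves for even $g$. Modulo $2$ there is one generator in each degree from $0$ to $g+2$. For odd $p$ the only nonconstant generator has degree one, and it exists exactly when $p$ divides $2g+1$.

Odd genus was treated in \cite{PirThree, DiL}. Di Lorenzo and Pirisi then found explicit generators and their products in even genus over fields that need not be algebraically closed \cite{DP1}, and considered general torsion coefficients \cite{DP2} and compactifications \cite{DP3}. All of these results concern curves without marked points.

We extend the computation to the stacks $\sH_{g,n}$ of smooth hyperelliptic curves with $n$ distinct ordered points, which include $\sH_{2,n}=\sM_{2,n}$. Their Picard groups are known, and so are their Chow rings for small $n$ \cite{CL, Landi}, but we know of no earlier computation of their invariants beyond degree one. Our first result says how far the finiteness in Pirisi's theorem persists.

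\begin{thm}\label{main1}
Let $g\geq2$.
\begin{itemize}
\item If $n\leq9$, then $\Inv^\bullet(\sH_{g,n})$ is finite. For $p=2$ and $2\leq n\leq 9$ its dimension is $\frac{g^n}{2n}+O(g^{n-1})$.
\item If $n\geq10$ and $\op{char}(k_0)=0$, then $\Inv^{2g+8}(\sH_{g,n})$ is infinite for every prime $p$.
\end{itemize}
\end{thm}

The threshold does not depend on the genus, whereas the moduli space is rational for all $n\leq3g+6$ \cite{CL}.

Our second result describes the invariants. Let $X_{n,r}\subset(\PP^1)^{n+r}$ be the set of tuples $(x_1,\dots,x_n,t_1,\dots,t_r)$ with $t_j\neq x_i$ for all $i,j$. With coefficients $\Z/2\Z$, put
$$R_n^r=\Inv^\bullet([X_{n,r}/\mathit{PGL}_2])^{S_r}.$$
This finite graded vector space does not depend on $g$ and can be found by linear algebra (Proposition \ref{R}).

\begin{thm}\label{main2}
Let $g\geq2$ and $n\geq1$.
\begin{itemize}
\item For $p=2$ there is an explicit injective map
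$$\Theta:\bigoplus_{r=0}^{g+1}R_n^r\longrightarrow\Inv^\bullet(\sH_{g,n})$$
which raises degrees by $r$ on $R^r_n$. It is bijective in degree $d$ if $d\leq2$, or if $d\leq g$ and $n\leq3(g-d)+14$. It is bijective in all degrees if $n=1$, or if $g$ is even and $n\leq3$.
\item For $p\neq2$, the group $\Inv^1(\sH_{g,n})$ is $\Z/p\Z$ if $p$ divides $2g+1$ and zero otherwise. The group $\Inv^d(\sH_{g,n})$ vanishes if $d=2$, or if $2\leq d\leq2g$ and $n\leq2(2g-d)+9$. If $n\leq2$, or if $g$ is even and $n=3$, the invariants of degree at least $2$ have a basis consisting of $\binom n2$ elements of degree $2g+1$.
\end{itemize}
\end{thm}

For example, the mod $2$ invariants of $\sM_{2,2}$ and $\sM_{2,3}$ have Poincar\'e polynomials
$$1+q+q^2+2q^3+q^5\qquad\text{and}\qquad1+q+q^2+3q^3+q^4+3q^5+q^6.$$

As in \cite{PirEven}, we stratify binary forms by their double roots. Taking residues along the discriminant repeatedly, we pass from genus $g$ to every lower genus while keeping all the marked points. This is why the threshold is decided in genus one, where ten points lead to $\sM_{1,11}$ and to the cusp form of weight $12$. The map $\Theta$ combines the Stiefel--Whitney classes of the Weierstrass divisor, used in \cite{DP1}, with divided powers of classes of degree two that depend on the marked points.

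Our proof of infiniteness follows the strategy of Bloch--Esnault \cite{BE} and Schoen \cite{Schoen}, who compare the Galois action on cycles with the coniveau filtration. The use of fibres with complex multiplication is Schoen's, and passing to a high power of $p$ in order to reach every prime follows Totaro \cite{Totaro}; see also \cite{Scavia}. Two of our statements have known cohomological counterparts, both discussed in \cite{BCK}. Tommasi found a rational class of top weight in $\HH^{2g+1}(\sH_{g,2})$, and by work of Bergstr\"om and others $\sH_{g,n}$ has polynomial point count in odd characteristic for $n\leq9$.

The method has two limitations. For $n\leq9$, outside the cases of Theorem \ref{main2}, it bounds the groups of high degree without determining them. In positive characteristic it does not decide finiteness for $n\geq10$.

\section*{Description of content}

Section 2 collects properties of Chow groups with coefficients and proves a vanishing lemma for intersections of diagonal quadrics. Section 3 introduces the auxiliary stacks and the residue operator. Section 4 constructs the invariants and proves Theorem \ref{main2}. Sections 5 and 6 prove the two halves of Theorem \ref{main1}.

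\section{Chow groups with coefficients}

\subsection{Basic properties}

We write $A^i$ and $A_j$ for Rost's Chow groups with coefficients in $\HH^\bullet$, indexed by codimension and by dimension \cite{Rost}. For quotient stacks we use the equivariant version \cite[sec.~2]{PirEven}. These groups have localization sequences, proper pushforwards, homotopy invariance and a projective bundle formula. On a smooth quotient stack $A^0=\Inv^\bullet$; this group injects into that of a dense open substack, and is unchanged by removing a subset of codimension two. We also use the following facts.

\begin{enumerate}
\item[(A1)] Pushforward along a finite universal homeomorphism is an isomorphism \cite[sec.~3]{PirEven}.
\item[(A2)] Invariants form a sheaf for smooth-Nisnevich coverings, that is, smooth representable maps along which every field-valued point lifts \cite{PirStacks, DP2}.
\item[(A3)] For a smooth map of varieties $Q\to T$, the group $A^b(Q)$ has a filtration whose graded pieces are subquotients of $\bigoplus_{t\in T^{(a)}}A^{b-a}(Q_t)$, for $0\leq a\leq b$ \cite[sec.~8]{Rost}.
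\item[(A4)] Let $X\subset\A^1_T$ be the complement of disjoint sections $x_2,\dots,x_n$. Put $\chi_1=1$ and $\chi_i(t)=\{t-x_i\}$. For the fibre power $X^r$ we have
$$A^j(X^r)=\bigoplus_{I\in\{1,\dots,n\}^r}A^j(T)\chi_I,\qquad\chi_I=\chi_{i_1}(t_1)\cdots\chi_{i_r}(t_r).$$
\end{enumerate}

The last fact follows from the localization sequence, which is split by the $\chi_i$. It shows that $A^0(M_{0,n})$ is free over $\Lambda$ of rank $(n-1)!/2$.

\begin{lem}\label{toric}
A locally closed subset of a torus defined by finitely many conditions $\psi=1$ or $\psi\neq1$, where the $\psi$ are characters, has finite Chow groups with coefficients.
\end{lem}
\begin{proof}
If there are only equations, the set is a finite disjoint union of tori and (A4) applies. The general case follows by localization and induction on the number of inequations.
\end{proof}

\subsection{Diagonal quadrics}

Let $G=\{\pm1\}^n$, with standard generators $\iota_1,\dots,\iota_n$, and put $\mathbf e=\prod_i(1-\iota_i)$. An element of a $G$-module is \emph{anti-invariant} if every $\iota_i$ changes its sign.

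We call a $G$-module \emph{negligible} if it is killed by $2^c\mathbf e$. Here $c$ will always be bounded in terms of $g$ and $n$ alone, independently of $m$ and of any auxiliary field. Since $\mathbf e^2=2^n\mathbf e$, this property passes to extensions as well as to subquotients. It holds if some $\iota_i$ acts trivially.

\begin{lem}\label{quadrics}
Let $n$ be even and let $Z\subset\A^n_K$ be defined by diagonal quadratic forms $q_1,\dots,q_s$, with $G$ acting by sign changes. Then $A_j(Z)$ is negligible for $j>n/2$.
\end{lem}
\begin{proof}
The group $G$ acts trivially on the Chow groups of $\A^n$. By localization it is enough to show that $A^b(\A^n\sm Z)$ is negligible for $b<n/2-1$. We may replace $\A^n\sm Z$ by the affine bundle
$$Q=\Big\{(y,\lambda)\in\A^n\times\A^s\ \Big|\ \sum_a\lambda_aq_a(y)=1\Big\}.$$
The projection $Q\to\A^s$ is smooth, so by (A3) it suffices to treat its fibres $\{\sum_i c_iy_i^2=1\}$.

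If some $c_i$ vanishes, then $\iota_i$ acts trivially by homotopy invariance. Otherwise, over an extension of degree dividing $2^n$, the fibre becomes $\{\sum_{a=1}^{n/2}u_av_a=1\}$. This is an affine bundle over $\A^{n/2}\sm\{0\}$, so in codimensions less than $n/2-1$ it has only constant classes. These are fixed by $G$, and we conclude by restriction and corestriction.
\end{proof}

\section{Preliminaries}

Let $P\subset(\PP^1)^n$ be the open set of tuples with at least $n-1$ distinct entries, and put $\sB=[P/\mathit{PGL}_2]$. Let $\sP\to\sB$ be the universal line, and $\sX\subset\sP$ the complement of the sections $x_1,\dots,x_n$. Products of stacks are taken over $\sB$. A superscript $\circ$ denotes restriction to the locus where the $x_i$ are distinct, so $\sB^\circ=M_{0,n}$ for $n\geq3$.

Up to codimension two, $\sX^r$ equals $[X_{n,r}/\mathit{PGL}_2]$. Again up to codimension two, $\sP^r$ is a tower of projective bundles over the classifying stack of the affine group of the line. Hence $\sP^r$ has only constant invariants, for every $r\geq0$.

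\begin{defin}
For $h\geq-1$ consider quadruples $(x,L,f,y)$. Here $x$ is a point of $\sB$, $L$ is a line bundle of degree $h+1$ on the corresponding line, $f$ is a fibrewise nonzero section of $L^{\otimes2}$, and the $y_i\in x_i^*L$ satisfy $y_i^2=f(x_i)$.

Let $\sY_h$ be the stack of quadruples with $y_i\neq y_j$ whenever $x_i=x_j$ and $i\neq j$. Let $\sY_h^*$ be the stack of quadruples with all $y_i\neq0$. The open substacks where $f$ has distinct roots are denoted by $\sU_h$ and $\sU_h^*$.
\end{defin}

Compare the presentations in \cite{AV, Landi}. These stacks are obtained by extracting square roots of the linear forms $f(x_i)$. At any point, the forms that vanish correspond to at most $2h+2$ distinct points of the line, so they are independent. Thus all four stacks are smooth over $\sB$. The group $G$ acts on $\sY_h^\circ$ and $\sY_h^*$ by changing the signs of the $y_i$.

The curve $y^2=f$, with the points $p_i=(x_i,y_i)$, identifies $\sU_g$ with an open substack of $\sH_{g,n}$ whose complement has codimension at least two. Therefore
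$$\Inv^\bullet(\sH_{g,n})=A^0(\sU_g).$$
At the other end, $\sY_{-1}=\sU_{-1}$ has one component for each $\epsilon\in\{\pm1\}^n/\pm1$. That component is the open part of $\sB$ where $x_i=x_j$ is allowed only if $\epsilon_i\neq\epsilon_j$.

Pullback from $\sH_{g,n}$ to $\sH_{g,n+1}$ is injective on invariants, since each fibre is an open subset of a smooth curve with a rational point.

\begin{prop}\label{residue}
Let $\sT\to\sB$ be smooth and let $h\geq0$. The residue along the discriminant gives an exact sequence
$$0\to A^0(\sY_h\times\sT)\to A^0(\sU_h\times\sT)\xrightarrow{\partial}A^0(\sU_{h-1}\times\sX\times\sT),$$
and likewise for the starred stacks. For $\alpha\in A^0(\sU_h\times\sT)$ the following hold.
\begin{enumerate}
\item[(a)] If $h\geq1$, then $\partial^2\alpha$ changes sign when the two new factors $\sX$ are exchanged.
\item[(b)] The residue of $\partial\alpha$ along the divisor $t=x_i$ of $\sU_{h-1}^\circ\times\sP\times\sT$ is killed by $1+\iota_i$.
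\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta_h=\sY_h\sm\sU_h$. The inclusion $L\subset L(t)$ defines a map $\mu:\sY_{h-1}\times\sX\to\Delta_h$, which adds a double root at $t$. Let $\Delta_h'$ be the dense open part of $\Delta_h$ where $f$ has only one multiple root, of multiplicity two or three, and this root is not one of the $x_i$.

Then $\sU_{h-1}\times\sX\to\Delta_h'$ is finite, birational and bijective on geometric points. We define $\partial$ as the boundary map to $A^0(\Delta_h'\times\sT)$ followed by the isomorphism (A1). Exactness is the localization sequence.

Both (a) and (b) come from the vanishing of the square of the differential in Rost's complex. Over the generic points of the locus with two double roots, $\mu$ is the double covering that orders these roots. So $\partial^2\alpha$ has zero corestriction along this covering, and restricting back gives (a).

Over $\sB^\circ$, the map $\mu$ extends to a finite map on $\sY_{h-1}^\circ\times\sP$. Over the generic points of the locus where $x_i$ is a double root, it is the double covering that forgets the sign of $y_i$. This gives (b) in the same way.
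\end{proof}

For a nonzero invariant $\alpha$ of $\sH_{g,n}$, its \emph{depth} is the largest $r\leq g+1$ with $\partial^r\alpha\neq0$. Its \emph{leading term} is
$$\partial^r\alpha\in A^0(\sY_{g-r}\times\sX^r).$$
By (a), every $\partial^j\alpha$ is antisymmetric in $t_1,\dots,t_j$.

The fibre $Y_h$ of $\sY_h$ over a point of $\sB^\circ(K)$ is $[(Z_h\sm\{0\})/\mathbb G_m]$, where
$$Z_h=\{(f,y)\mid f\text{ a binary form of degree }2h+2,\ y_i^2=f(x_i)\}.$$
This cone is defined for arbitrary $x_i$. If $s$ of them are distinct, it is the product of an affine space and an intersection of diagonal quadrics in $\A^n$ of pure dimension $\min(2h+3,s)$. So for even $n$, Lemma \ref{quadrics} gives
\begin{equation}\label{negl}
A^i(Z_h)\text{ is negligible if }\min(2h+3,s)-i>n/2.
\end{equation}

\begin{lem}\label{fibres}
Let $h\geq0$ and let the $x_i$ be distinct. Every element of $A^0(Y_h)$ of degree $e$ comes from $\HH^e(K)$ in each of the following cases:
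\begin{enumerate}
\item[(i)] $n\leq3h+5$;
\item[(ii)] $p\neq2$ and $n\leq4h+5$;
\item[(iii)] $e\leq1$, or $e=2$ and $h\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $n\leq2h+3$, then $Z_h$ is an affine space and $A^0(Y_h)\subset A^0(Z_h)=\HH^\bullet(K)$. So let $c=n-2h-3>0$. Write $V_j\subset K^n$ for the space of values of the forms of degree $j$. Then $Y_h=\{y\mid y^2\in V_{2h+2}\}\subset\PP^{n-1}$ is a smooth complete intersection of $c$ quadrics. It has dimension $2h+2$ and has a rational point.

(i) It is enough to show that $Z_h$ is rational. For $y\in Z_h$ and $q\in V_{h+1}$, we have $y+q\in Z_h$ if and only if $yq\in V_{2h+2}$. Consider the open subset of $Z_h$ where the linear map
$$V_{h+1}\to K^n/V_{2h+2},\qquad q\mapsto yq$$
is surjective. It is an affine bundle over an open subset of $\A^n/V_{h+1}$.

To see that it is not empty, take $q_0\in V_{h+1}$ with no zero coordinate, and obtain $y$ by changing the signs of its first $c$ coordinates. Modulo $V_{2h+2}$, the vector $yq$ is congruent to $(y-q_0)q$. As $c\leq h+2$, this runs through all vectors supported in the first $c$ coordinates, and those form a complement to $V_{2h+2}$.

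(ii) Decompose $A^0(Y_h)$ under $G$. Suppose a class changes sign under $\iota_i$ exactly for $i\in S$. It descends to an anti-invariant class on the cone attached to the points $x_i$ with $i\in S$. If $S$ is empty, this cone is an affine space. If $|S|$ is odd the class vanishes, because $\iota_1\cdots\iota_n$ acts trivially on $Y_h$. Otherwise it vanishes by \eqref{negl}.

(iii) By weak Lefschetz, the geometric $\HH^1$ of $Y_h$ vanishes, and for $h\geq1$ the geometric $\HH^2$ is generated by the hyperplane class. By the Hochschild--Serre spectral sequence, $\HH^e(Y_h)$ is generated by $\HH^e(K)$ and, for $e=2$, that class. Finally, in degree at most two every unramified class comes from \'etale cohomology.
\end{proof}

Let now $K=k_0(P)$, and choose a coordinate with $x_1=\infty$. By (A4), a class $\gamma\in A^0(\sY_h\times\sX^r)$ can be written over $K$ as $\sum_I\gamma_I\chi_I$, with $\gamma_I\in A^0(Y_h)$. We call the $\gamma_I$ its \emph{coefficients}.

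\begin{cor}\label{descent}
If $h\geq0$ and all coefficients of $\gamma$ come from $K$, then $\gamma$ is the pullback of a unique element of $A^0(\sX^r)$.
\end{cor}
\begin{proof}
Every fibre of $\sY_h\to\sB$ has a rational point: take $f=q^2$ and $y_i=\pm q(x_i)$ with $q$ general. So the $\mathbb G_m$-torsor of trivializations of $x_1^*L$ over $\sY_h\times\sX^r$ is a smooth-Nisnevich covering of $\sX^r$. The gluing condition for $\gamma$ can be checked over $K$, where it holds by hypothesis. Now apply (A2).
\end{proof}

\section{The invariants of $\sH_{g,n}$}

This section proves Theorem \ref{main2}. We first construct the invariants, and then show that they account for all possible leading terms.

\subsection{Divided powers}

In this subsection $\Lambda=\Z/2\Z$. For $F\supset k_0$ there are well defined operations $\gamma_j:\HH^2(F)\to\HH^{2j}(F)$, due to Kahn, which send a sum of symbols to their $j$-th elementary symmetric function. They satisfy the rules for divided powers \cite[sec.~2]{Vial}. Here we identify cohomology with Milnor $K$-theory modulo $2$ \cite{Voe}. A class unramified at a discrete valuation is a sum of symbols of units, so the $\gamma_j$ preserve such classes and commute with their specialization.

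Let $x\in\sB(F)$ and let $X$ be the fibre of $\sX$. By (A4), the shuffle product makes
$$\Gamma_x=\bigoplus_{r\geq0}A^0(X^r)^{S_r}$$
the divided power algebra of the free $\HH^\bullet(F)$-module $A^0(X)$, with $\chi^{[j]}=\chi(t_1)\cdots\chi(t_j)$. Take a basis $\chi_1=1,\chi_2,\dots,\chi_s$ of $A^0(X)$ in which $\chi_2,\dots,\chi_s$ have degree one. The monomials $\chi^{[J]}=\prod_i\chi_i^{[j_i]}$ with $|J|=r$ then form a basis of the $r$-th summand.

Let $u=(x,L,f,y)\in\sU_h(F)$ have all $y_i\neq0$. Let $E$ be the \'etale algebra of the zeros of $f$, and let $w_j$ be the Stiefel--Whitney classes of its trace form. Choose an affine coordinate whose point at infinity is neither a root nor a marked point, and let $z\in E$ be the tautological root. Put
$$\theta(\chi)=\op{cor}_{E/F}\big(\{f'(z)\}\,\chi(z)\big),\qquad\chi\in A^0(X).$$

This does not depend on the coordinate or on the trivialization of $L$. Indeed, $f'(z)$ is a section of a line bundle of even degree, so a change of choices multiplies it by an element of $F^*E^{*2}$. Moreover $\op{cor}_{E/F}\chi(z)=0$ for all $\chi$, because $E$ has even degree and the norm of $(z-x_i)/(z-x_j)$ is $(y_i/y_j)^2$. Note that $\theta(1)$ is the discriminant $w_1$.

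\begin{lem}
There is a unique homomorphism of $\HH^\bullet(F)$-algebras $\Theta_u:\Gamma_x\to\HH^\bullet(F)$ that sends $1^{[j]}$ to $w_j$, and $\chi^{[j]}$ to $\gamma_j(\theta(\chi))$ for every $\chi$ of degree one.
\end{lem}
\begin{proof}
The $w_j$ are elementary symmetric functions of elements of square zero, so $w_iw_j=\binom{i+j}{i}w_{i+j}$. Imposing the formulas on a basis therefore defines a homomorphism. The set of $\chi$ of degree one for which they hold is closed under addition. It contains the constants $\{c\}$, since for these both sides are $\{c\}w_1$ when $j=1$ and zero when $j\geq2$. So it contains every class of degree one.
\end{proof}

\begin{prop}\label{Theta}
For $\rho\in R_n^r$ there is an invariant $\Theta(\rho)$ of $\sH_{g,n}$ with generic value $\Theta_u(\rho)$. If $r\leq g+1$, then $\partial^r\Theta(\rho)=\rho$.
\end{prop}
\begin{proof}
Let $V$ be the variety of triples $(x,f,y)$ in $\sU_g$ with $x\in P$ and $L=\mathcal O(g+1)$. It is a smooth-Nisnevich covering of $\sU_g$. Let $u$ be its generic point. The construction of $\Theta_u$ is intrinsic, so by (A2) it suffices to show that $\Theta_u(\rho)$ is unramified on $V$.

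Use the basis with $\chi_i=\{(t-x_i)/(t-x_1)\}$ for $i\geq2$, and write $\rho=\sum c_J\chi^{[J]}$. The resulting formula for $\Theta_u(\rho)$ is defined over $k_0(x,f)$. The divisors $y_i=0$ have ramification index two over this field, so the residue along them vanishes.

At any other divisor $v$, for a general choice of coordinate, the classes $w_j$ and $\theta(\chi_i)$ are unramified. They specialize to the corresponding classes of the reduction $\bar u$. Hence
$$\partial_v\Theta_u(\rho)=\Theta_{\bar u}\Big(\sum_J\partial_v(c_J)\bar\chi^{[J]}\Big).$$
The argument on the right is the residue of $\rho$ along the divisor of $V\times\sX^r$ over $v$, which is zero.

To compute $\partial$, work in any genus $h\geq0$ and complete at a generic point of the discriminant. Then $E=E'\times F(\sqrt\pi)$, with $E'$ unramified and $\pi$ a uniformizer. The trace form of the second factor is $\langle1,\pi\rangle$. On this factor $\chi(z)=\chi(t)$, where $t$ lifts the double root, and the norm of $f'(z)$ is $\pi$ modulo squares. Therefore
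$$w_j=w_j'+\{\pi\}w_{j-1}',\qquad\gamma_j\theta(\chi)=\gamma_j\theta'(\chi)+\{\pi\}\chi(t)\,\gamma_{j-1}\theta'(\chi),$$
where primes denote the contributions of $E'$.

The primed classes specialize to the corresponding classes in genus $h-1$, because removing the double root changes $f'(z)$ by a square. Writing $\Theta_h$ for the generic value in genus $h$, we obtain
$$\partial\,\Theta_h(\chi^{[J]})=\sum_{i\,:\,j_i>0}\chi_i(t)\,\Theta_{h-1}(\chi^{[J-e_i]}).$$
Applying this $r$ times gives the symmetric tensor $\chi^{[J]}$.
\end{proof}

Thus a nonzero $\rho\in R_n^r$ with $r\leq g+1$ gives an invariant of depth $r$ and leading term $\rho$. In particular, the map $\Theta$ of Theorem \ref{main2} is injective.

\begin{prop}\label{R}
For $n\geq2$ we have $\dim R_n^r=r^{n-1}/2+O(r^{n-2})$. For $n\leq3$, the part of degree $b$ of $R_n^{a+b}$ has dimension $1$ if $b=0$. For $b\geq1$ its dimension is as follows:
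\begin{center}
\begin{tabular}{l|ccc}
 & $n=1$ & $n=2$ & $n=3$\\ \hline
$a$ odd & $0$ & $1$ & $b+1$\\
$a$ even, $b\in\{1,2,4,8,\dots\}$ & $0$ & $0$ & $b-1$\\
$a$ even, other $b$ & $0$ & $0$ & $b-2$
\end{tabular}
\end{center}
Here $a\geq0$; for $n\leq3$ there are no elements of degree greater than $r$ in $R_n^r$.
\end{prop}
\begin{proof}
For $n=1$, the stack $\sX^r$ is an affine bundle over $\sB$.

For $n=2$, put $x_1=\infty$ and $x_2=0$. Rescaling $t$ by $\lambda$ changes $1^{[a]}\{t\}^{[b]}$ by $(a+1)\{\lambda\}1^{[a+1]}\{t\}^{[b-1]}$. So we need $b=0$ or $a$ odd. These classes can be written using $(t-x_2)/(t-x_1)$ in any coordinate, so they extend over $x_1=x_2$.

For $n\geq3$, by (A4), $R_n^r$ is the subspace of $\bigoplus_{|J|=r}A^0(M_{0,n})\chi^{[J]}$ on which the residues along the divisors $x_i=x_j$ vanish. The ambient space has dimension $\frac{(n-1)!}{2}\binom{r+n-1}{n-1}$. Each residue lies in the analogous space for $n-1$ points, which has dimension $O(r^{n-2})$. This proves the estimate.

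For $n=3$, write $\{i,j,l\}=\{1,2,3\}$. Let $u_{ij}$ be the coordinate with values $0,\infty,1$ at $x_i,x_j,x_l$, and put $\chi_{ij}=\{u_{ij}\}$. Then $H=\{0,\chi_{12},\chi_{13},\chi_{23}\}$ is the part of degree one of $A^0(X)$. With $x_l=\infty$ we have $\chi_{il}=\{t-x_i\}+\{x_i-x_j\}$, and similarly for $\chi_{jl}$. So for $b\geq1$ the residue of $1^{[a]}\chi_{il}^{[c]}\chi_{jl}^{[b-c]}$ along $x_i=x_j$ is
$$(a+1)\binom bc\,1^{[a+1]}\{t-x_i\}^{[b-1]}.$$
There is no condition for odd $a$. For even $a$, the three conditions on the divided power $\Gamma^b(H)$ are the elements $v_1^b$, $v_2^b$ and $(v_1+v_2)^b$ of its dual $\op{Sym}^b(H^\vee)$, where $v_i$ is the residue at $x_i$. They have rank two if $b$ is a power of $2$, and rank three otherwise.
\end{proof}

\subsection{Anti-invariant classes}

Now $\Lambda=\Z/p^m\Z$ is arbitrary and $n\geq2$. Put $u=(t-x_1)/(t-x_2)$. The cross-ratios $u(t_j)/u(t_1)$ are units on $\sX^r$, so we have a class of degree $r-1$,
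$$\kappa_r=\prod_{j=2}^r\{u(t_j)/u(t_1)\}=\sum_{j=1}^r(-1)^{j-1}\prod_{i\neq j}\{u(t_i)\}\in A^0(\sX^r).$$
The second expression shows that $\kappa_r$ is antisymmetric. By (A4), multiplication by $\kappa_r$ is injective on classes that do not involve the $t_j$.

\begin{lem}\label{lift}
Let $-1\leq h<g$. Suppose that $A^0$ and $A^1$ of $\sY_j^*\times\sX^{g-j}$ are negligible for $h<j\leq g$. Then there is an integer $c$, independent of $m$, such that for every anti-invariant $\xi\in A^0(\sY_h^*)$ there is $\alpha\in A^0(\sU_g)$ with
$$\partial^{g-h}\alpha=2^c\,\xi\,\kappa_{g-h}.$$
The same holds with all stacks restricted to $\sB^\circ$.
\end{lem}
\begin{proof}
Start with $\beta_h=\xi\kappa_{g-h}$. We construct anti-invariant, antisymmetric classes $\beta_j\in A^0(\sU_j^*\times\sX^{g-j})$ such that $\partial\beta_j$ is $\beta_{j-1}$ times a bounded power of $2$.

Push $\beta_{j-1}$ forward to the discriminant of $\sY_j^*\times\sX^{g-j}$. No $x_i$ is a root here, so the pushforward can only ramify along the locus with two double roots, which is empty for $j=0$. Its residue there is the corestriction of the antisymmetric class $\partial\beta_{j-1}$, and is killed by $2$. Thus $2\beta_{j-1}$ defines an element of $A^0$ of the discriminant.

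Its image in $A^1(\sY_j^*\times\sX^{g-j})$ is anti-invariant, hence killed by a bounded power of $2$. By localization, the corresponding multiple of $\beta_{j-1}$ has the form $\partial\beta'$. For a transposition $s$ of the factors $\sX$, the class $(1+s)\mathbf e\beta'$ is anti-invariant and lies in $\ker\partial=A^0(\sY_j^*\times\sX^{g-j})$. So we can take for $\beta_j$ the product of $\mathbf e\beta'$ and a bounded power of $2$.

Finally, $\beta_g$ can ramify on $\sU_g$ only along the divisors $y_i=0$. Such a divisor is fixed pointwise by $\iota_i$, so the residue equals its own opposite. Take $\alpha=2\beta_g$.
\end{proof}

\begin{cor}\label{zeta}
For $p\neq2$ there is $\zeta\in\Inv^{2g+1}(\sH_{g,2})$ with $\partial^{g+1}\zeta=\epsilon_1\epsilon_2\kappa_{g+1}$.
\end{cor}
\begin{proof}
Over $\sB^\circ$ and for $j\geq0$, the stack $\sY_j^*\times\sX^r$ is the complement of $y_1y_2=0$ in a vector bundle on which $G$ acts fibrewise. The fibre coordinates are $y_1$, $y_2$ and the middle coefficients of $f$. By homotopy invariance and localization, all its Chow groups are negligible. Lemma \ref{lift}, with $h=-1$ and $\xi=\epsilon_1\epsilon_2$, gives a class $\zeta$ on $\sU_g^\circ$.

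Its residue along $x_1=x_2$ is an invariant of degree $2g$ of the stack $\sU_g^*$ with $n=1$. For $n=1$, each $\sY_j^*\times\sX^r$ is an affine bundle over $\sB$. So the last nonzero iterated residue of an invariant of $\sU_g^*$ is an antisymmetric constant, and the invariant has degree at most one. Hence $\zeta$ is unramified.
\end{proof}

\subsection{The computation}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\alpha\neq0$ have degree $d$ and depth $r$. Put $h=g-r$ and let $\rho=\partial^r\alpha$ be its leading term.

\medskip
\emph{The range for $p=2$.} It suffices to show that $\rho\in R_n^r$. Then $\alpha-\Theta(\rho)$ is zero or has smaller depth, and we conclude by induction.

The coefficients of $\rho$ have degree $e\leq d-g+h$. As $d\leq g$, we have $h\geq0$, and $e=0$ if $h=0$. Lemma \ref{fibres}(iii) therefore applies unless $e\geq3$. In that case $h\geq g-d+3$, so $n\leq3(g-d)+14\leq3h+5$ and part (i) applies. Corollary \ref{descent} gives $\rho\in R_n^r$.

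\medskip
\emph{The range for $p\neq2$.} By antisymmetry, the coefficient of $\chi_I$ vanishes if $\chi_1=1$ occurs twice in $\chi_I$. So the nonzero coefficients have degree $e\leq d-2r+1=d-2g+2h+1$. As $d\leq2g$, we have $h\geq0$, and $e\leq1$ if $h=0$. If $e\geq3$, then $2h\geq2g-d+2$, so $n\leq4h+5$.

By Lemma \ref{fibres} and Corollary \ref{descent}, $\rho$ comes from $\sX^r$. It is then fixed by $G$, so by Proposition \ref{residue}(b) and antisymmetry it has no poles along $t_j=x_i$. Hence it extends to $\sP^r$ and is constant. Antisymmetry forces $d=r\leq1$.

Suppose that $d=1$. Restrict $\alpha$ to a fibre over a closed point of $\sB^\circ$ and push it forward to $\PP^{2g+2}$. We obtain a class with nonzero constant residue along the discriminant and no other residue. So $p$ divides the degree $4g+2$ of the discriminant. Conversely, the discriminant has degree $2(2g+1)$ and weight $(2g+2)(2g+1)$. If $p$ divides $2g+1$, it is well defined modulo $p$-th powers and gives an invariant with residue $1$.

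\medskip
For the rest of the proof $n\leq3$. Lemma \ref{fibres}(i) now applies to all $h\geq0$ in every degree, so only depth $g+1$ remains. Write $\rho_\epsilon$ for the components of $\rho$.

\medskip
\emph{Small $n$, $p=2$.} It suffices to show that $\rho_\epsilon$ does not depend on $\epsilon$. Every divisor $x_i=x_j$ occurs in some component of $\sY_{-1}$, so the common value then lies in $R_n^{g+1}$. For $n=1$ there is only one component. Forgetting a point commutes with $\partial$, so we may assume that $n=3$ and $g$ is even.

With the notation of Proposition \ref{R}, write $\rho_\epsilon=1^{[g+1-b]}\rho_\epsilon'$ with $\rho'_\epsilon\in\Gamma^b(H)$. By Proposition \ref{residue}(b), the sum $\rho'_\epsilon+\rho'_{\iota_l\epsilon}$ has no poles at $x_l$, so it is a multiple of $\chi_{ij}^{[b]}$. For $b\geq2$ the three elements $\chi_{ij}^{[b]}$ are linearly independent. Since $\iota_1\iota_2\iota_3$ fixes every $\epsilon$, all these sums vanish.

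For $b\leq1$, the class $\beta=\partial^g\alpha\in A^0(\sU_0\times\sX^g)$ has degree at most two. Expand it over $\sB^\circ$ in the monomials $\chi^{[J]}$, and let $\beta_0$ be the coefficient of $1^{[g]}$. Then $\partial\beta_0=(\rho'_\epsilon)_\epsilon$.

On the diagonal $t_1=\dots=t_g$, the other monomials that occur restrict to $g\chi$, $\binom g2\chi^2$ or $g(g-1)\chi\chi'$. All of these are zero. So $\beta_0$ is the restriction of $\beta$ to the diagonal, and it is unramified on $\sU_0$.

Now $\sU_0$ is the space of involutions of $(\PP^1;0,1,\infty)$, which is the complement of a smooth conic in $\PP^2$. By localization its invariants are spanned by $1$ and $w_1$. Thus $\partial\beta_0$ does not depend on $\epsilon$.

\medskip
\emph{Small $n$, $p\neq2$.} Write $\rho_\epsilon=\rho_0+\sum_{i<j}\epsilon_i\epsilon_j\rho_{ij}$. By Proposition \ref{residue}(b), $\rho_0$ has no poles, so it vanishes as before. Likewise $\rho_{ij}$ has poles only at $x_i$ and $x_j$.

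The antisymmetric classes on $\mathbb G_m^{g+1}$ are spanned by $\kappa_{g+1}$ and $\{t_1\}\cdots\{t_{g+1}\}$. The first is realized, for each pair $i<j$, by the pullback of $\zeta$. The second is not invariant under rescaling, so it cannot occur for $n=2$.

For $n=3$ it remains to exclude $\rho_{ij}=c_{ij}\prod_a\{u_{ij}(t_a)\}$. Use the same formula to define $c_{ji}$. As $g+1$ is odd, $c_{ji}=-c_{ij}$. Along $x_i=x_j$ the product for $u_{ij}$ is unramified, while those for $u_{il}$ and $u_{jl}$ have the same nonzero residue. The components with $\epsilon_i=-\epsilon_j$ therefore give $c_{il}=c_{jl}$. Hence
$$c_{12}=c_{32}=-c_{23}=-c_{13}=c_{31}=c_{21}=-c_{12},$$
and all the $c_{ij}$ vanish.
\end{proof}

\section{The case $n\leq9$}

\begin{thm}\label{finite}
For $n\leq9$ the group $\Inv^\bullet(\sH_{g,n})$ is finite. If $p=2$ and $n\geq2$, its dimension is $\frac{g^n}{2n}+O(g^{n-1})$.
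\end{thm}

The cases not covered by Lemma \ref{fibres}(i) have $h\leq0$, or $h=1$ and $n=9$. To treat them we let some marked points be ramification points. Let $Y(h;a,s)$ be the closed substack $y_1=\dots=y_a=0$ of the stack $\sY_h^\circ$ with $a+s$ points. It is smooth and proper over $\sB^\circ$.

\begin{lem}\label{genus0}
For $a\leq2$ and $s\geq2$, the group $A^0(Y(0;a,s))$ is finite.
\end{lem}
\begin{proof}
Restrict to the dense open part where the conic $y^2=f$ is smooth and $y_{a+1}\neq0$. The conic has a unique coordinate $z$ in which $p_{a+1}$, its conjugate and $p_{a+2}$ are $\infty$, $0$ and $1$. The involution is $z\mapsto c/z$.

In the torus with coordinates $c$ and the remaining $z_i$, our open part is given by $z_i^2=c$ for $i\leq a$, together with $z_i\neq z_j$ and $z_iz_j\neq c$ for $i\neq j$. So Lemma \ref{toric} applies.
\end{proof}

The next proof uses plane cubics through nine points, as in the proof of the rationality of $M_{1,10}$ \cite{Bel}.

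\begin{prop}\label{genus1}
The group $A^0(Y(1;a,9-2a))$ is finite for $0\leq a\leq4$.
\end{prop}
\begin{proof}
Put $S_a=Y(1;a,9-2a)$. We use descending induction on $a$, starting from $S_4=M_{0,5}$. For $a\leq3$ put $B=M_{0,8-a}$ and $S=Y(1;a,8-2a)$. Since $f$ cannot vanish at $8-a\geq5$ points, $S$ is a variety. Let $C\to S$ be the universal curve $y^2=f$. Then $S_a$ is the complement in $C$ of the loci $x=x_i$.

\emph{A resolution of $C$.} Write $f(x)=f(x_i)+(x-x_i)\lambda$. Near $x=x_i$ the equation of $C$ is
$$(y-y_i)(y+y_i)=(x-x_i)\lambda\quad(i>a),\qquad y^2=(x-x_i)\lambda\quad(i\leq a).$$
At a singular point, $x_i$ is a multiple root of $f$. By Hermite interpolation, the linear form $f'(x_i)$ and the vanishing forms $f(x_j)$ are then independent. So the factors in these equations are part of a system of local coordinates on the ambient space.

Blowing up the sections $p_i$ therefore gives a smooth variety $\widetilde C$, proper over $B$. For $i>a$ the resolution is small. For $i\leq a$ its exceptional divisor is a $\PP^1$-bundle over
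$$\Sigma_i=\{f'(x_i)=0\}\simeq Y(0;a-1,8-2a)\times\sX,$$
and meets the strict transform of $p_i$ in a section.

\emph{The invariants of $\widetilde C$.} Fix $o\in\PP^2$ and regard the $x_i$ as lines through $o$. Let $Q\to B$ be the affine bundle of choices of a point $p_i\neq o$ on each of these lines. Consider the cubics through $o$ and all the $p_i$ which are tangent to $x_i$ at $p_i$ for $i\leq a$. These are nine linear conditions. Where they determine a unique cubic and that cubic is smooth, projection from $o$ defines a map to $\widetilde C$ over $B$, with $o$ as the last point.

Every generic point of $\widetilde C$ lifts along this map. Indeed, let $o$ be its last point and $D$ the degree two divisor class of the covering, and embed the curve by $D+o$. A second cubic satisfying the conditions would give
$$o+2\sum_{i\leq a}p_i+\sum_{i>a}p_i\sim3(D+o),$$
which is false for generic $o$.

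So pullback along $Q\dashrightarrow\widetilde C$ is injective on invariants. By properness this rational map is defined in codimension one. Hence $A^0(\widetilde C)\subset A^0(Q)=A^0(B)$ is finite. As $\widetilde C\to S$ has a section, $A^0(S)$ is finite too.

\emph{The boundary.} After removing a subset of codimension two, the complement of $S_a$ in $\widetilde C$ is a disjoint union of smooth divisors. For each $i>a$ there are two copies of $S\sm\{y_i=0\}$, and $\{y_i=0\}\simeq S_{a+1}$. For each $i\leq a$ there are a copy of $S\sm\Sigma_i$ and an $\A^1$-bundle over $\Sigma_i$.

All of these have finite $A^0$, by induction, Lemma \ref{genus0}, (A4) and localization. One more application of localization shows that $A^0(S_a)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Filter the invariants by depth, and put $h=g-r$. If $h\geq0$ and $n\leq3h+5$, the $r$-th graded piece embeds in the finite group $A^0(\sX^r)$, by Lemma \ref{fibres} and Corollary \ref{descent}. For $p=2$ it equals $R_n^r$, by Proposition \ref{Theta}. This covers all $r\leq g-2$.

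In the remaining cases $A^0(\sY_h^\circ)$ is finite. This is clear for $h=-1$, is Lemma \ref{genus0} for $h=0$, and is Proposition \ref{genus1} with $a=0$ for $h=1$ and $n=9$. By (A4) the corresponding graded pieces are finite. For $p=2$ they consist of symmetric classes, so each has dimension at most
$$\binom{r+n-1}{n-1}\dim A^0(\sY_h^\circ)=O(g^{n-1}).$$
Summing the estimate of Proposition \ref{R} over $r$ completes the proof.
\end{proof}

\section{The case $n\geq10$}

\begin{thm}\label{infinite}
If $\op{char}(k_0)=0$ and $n\geq10$, then $\Inv^{2g+8}(\sH_{g,n})$ is infinite for every $p$.
\end{thm}

Extending an algebraically closed base field is injective on the cohomology of function fields, so we may assume that $k_0=\overline\Q$. Let $F$ be the function field of $\sM_{1,11}$. Write $\HH_{\rm nr}^\bullet(F)$ for the classes that are unramified at every divisorial valuation of $F$. We will construct infinitely many such classes and lift them with Lemma \ref{lift}. That lemma loses a power of $2$, so we need to vary $m$.

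The first lemma is a variant of theorems of Bloch--Esnault \cite{BE} and Farb--Kisin--Wolfson \cite{FKW}. Related statements have been studied by Esnault, Kisin and Petrov, and we do not claim the idea as new. It uses two results of $p$-adic Hodge theory, which we state without twists. In both, $\nu$ denotes the projection from the pro-\'etale site of the generic fibre.
\begin{itemize}
\item On a smooth rigid space $W$ over $\mathbb C_p$ we have $R^d\nu_*\widehat{\mathcal O}\simeq\Omega^d$. If $W$ is proper, the resulting map $\op{HT}:\HH^d(W,\Z_p)\otimes\mathbb C_p\to\HH^0(W,\Omega^d)$ is surjective \cite[sec.~3]{Scholze}, \cite[Thm.~13.3]{BMS}.
\item On a smooth formal scheme over $\mathcal O_{\mathbb C_p}$, the Zariski sheaf $R^d\nu_*\widehat{\mathcal O}^+$ modulo its $(\zeta_p-1)$-torsion is isomorphic to $\Omega^d$ \cite[Thm.~8.3, Lem.~6.4]{BMS}.
\end{itemize}

\begin{lem}\label{HT}
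Let $W$ be a smooth projective variety of dimension $d$ over $\overline\Q\subset\mathbb C_p$. Let $\eta\in\HH^d(W,\Z_p)$ satisfy $\op{HT}(\eta)\neq0$. Then for all large $m$ the image of $\eta$ in $\HH^d(\overline\Q(W),\Z/p^m\Z)$ is not zero.
\end{lem}
\begin{proof}
Choose an affinoid open $U\subset W_{\mathbb C_p}$ isomorphic to the closed unit polydisc, with its standard formal model $\mathfrak U$. By the second result, $\eta$ defines a form $a\,dT_1\cdots dT_d$ with $a\in\mathcal O_{\mathbb C_p}\langle T_1,\dots,T_d\rangle$. The form $\op{HT}(\eta)$ does not vanish identically on $U$, so $a\neq0$.

Suppose that $\eta$ vanishes modulo $p^m$ on a dense Zariski open set $W'$. Choose a function $b$ of Gauss norm one that vanishes on $U\sm W'$. Then $\eta$ is divisible by $p^m$ on $\{|b|=1\}$, which is the generic fibre of a dense open subset of $\mathfrak U$. So $a$ has Gauss norm at most $|p|^m$. This bounds $m$.
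\end{proof}

Let $N=p^m$ with $m\geq2$. Let $Y(N)\subset X(N)$ be the connected modular curves of full level $N$, and let $J$ be the Jacobian of $X(N)$. Let $\pi:W_N\to Y(N)$ be the tenth fibre power of the universal elliptic curve. Its function field $F_N$ is a Galois extension of $F$ with group $\mathit{SL}_2(\Z/N\Z)$.

Let $V$ be the local system given by the first $\Z_p$-cohomology of the universal elliptic curve. Put $T=V^{\otimes10}$, a direct summand of $R^{10}\pi_*\Z_p$. The sheaf $T/N$ is constant on $Y(N)$. Affine curves have cohomological dimension one, so the Leray spectral sequence gives a Galois equivariant map
$$\Psi:\HH^1(\overline\Q(X(N)),\Lambda)\otimes T/N\longrightarrow\HH^{11}(F_N)\xrightarrow{\op{cor}}\HH^{11}(F).$$
Up to sign, the first arrow sends $\{\phi\}\otimes v$ to $\{\phi\}\tilde v$, where $\tilde v\in\HH^{10}(W_N,\Lambda)$ is any lift of $v$. The first tensor factor contains $\HH^1(X(N),\Lambda)=J[N]$.

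\begin{lem}\label{nonzero}
For every $c$ there is $m$ such that $p^c\,\Psi(J[N]\otimes T/N)\neq0$.
\end{lem}
\begin{proof}
Put $N_0=p^2$. Choose a smooth projective compactification $\overline W$ of $W_{N_0}$ on which $\mathit{SL}_2(\Z/N_0\Z)$ and the inversions of the ten factors act. The cusp form $\Delta$ of weight $12$ gives a regular form $\Delta(\tau)\,d\tau\,dz_1\cdots dz_{10}$ on $\overline W$ \cite{Del, Scholl}. It is fixed by $\mathit{SL}_2(\Z/N_0\Z)$ and changes sign under each inversion. As $\op{HT}$ is equivariant and surjective, there is $\eta\in\HH^{11}(\overline W,\Z_p)$ with the same symmetries and with $\op{HT}(\eta)\neq0$.

The part of $\HH^{11}(W_{N_0},\Q_p)$ that changes sign under each inversion is $\HH^1(Y(N_0),T\otimes\Q)$. The restriction of $\eta$ has weight $11$, while the local $\HH^1$ at each cusp has weights at least $12$. So after multiplying $\eta$ by a power of $p$, its restriction comes from $\HH^1_c(Y(N_0),T)$.

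Consider the trace map $\HH^1_c(Y(N),T/N)\to\HH^1_c(Y(N_0),T/N)$. By Poincar\'e duality its cokernel is dual to the kernel of restriction on $\HH^1$. By inflation and restriction, this kernel embeds in $\HH^1(\mathcal G,T/N)$, where $\mathcal G\subset\mathit{SL}_2(\Z_p)$ is the principal congruence subgroup of level $N_0$.

The groups $\HH^i(\mathcal G,T)$ are finitely generated over $\Z_p$, and $\HH^1(\mathcal G,T\otimes\Q)$ embeds in $\HH^1(\mathfrak{sl}_2,T\otimes\Q)=0$ \cite[ch.~V]{Laz}. So the cokernel of the trace is killed by a power $p^a$ that does not depend on $m$.

The image of $\HH^1_c(Y(N),\Lambda)$ at the generic point is $J[N]$. Hence $p^a\op{cor}_{F_{N_0}/F}\eta$ lies in $\Psi(J[N]\otimes T/N)$. Its restriction to $F_{N_0}$ is $p^a|\mathit{SL}_2(\Z/N_0\Z)|\,\eta$. By Lemma \ref{HT}, $p^c$ times this class is not zero for large $m$.
\end{proof}

\begin{prop}\label{KS}
For every $c$ there is $m$ such that $p^c\,\HH^{11}_{\rm nr}(F,\Z/p^m\Z)$ is infinite.
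\end{prop}
\begin{proof}
Choose $m$ with $2p^c\Psi(J[N]\otimes T/N)\neq0$, and suppose that $p^c\HH^{11}_{\rm nr}(F)$ is finite.

The covering $Y(N^2)\to Y(N)$ has group $\{1+NA\mid A\in\mathfrak{sl}_2(\Lambda)\}$. This group is generated by inertia at the cusps, since the conjugates of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ span $\mathfrak{sl}_2(\Lambda)$. Map $X(N)$ to $J$ using a cusp $\infty$, and pull back multiplication by $N$. This gives a connected unramified covering of $X(N)$ with group $J[N]$. The fibre product of the two coverings is therefore connected, with group $\mathfrak{sl}_2(\Lambda)\times J[N]$.

Let $K\supset\mu_{N^2}$ be a number field over which this covering and its automorphisms are defined. By the finiteness assumption, we may enlarge $K$ so that $\op{Gal}(\overline\Q/K)$ acts trivially on $p^c\HH^{11}_{\rm nr}(F)$. Let $\ell$ be a large prime that splits completely in $K$. Fix an embedding $\overline\Q\subset\overline\Q_\ell$, and let $\sigma\in\op{Gal}(\overline\Q_\ell/\Q_\ell)$ lift Frobenius.

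Fix $A\in\mathfrak{sl}_2(\Lambda)$ and $\tau\in J[N]$. By the Chebotarev theorem for curves over finite fields, for $\ell$ large there are points of $Y(N)(\mathbb F_\ell)$ with Frobenius elements $(A,\tau)$ and $(A,0)$. On each of the two elliptic curves, the Frobenius endomorphism $\varphi$ acts on the $N^2$-torsion as $1+NA$. Thus $(\varphi-1)/N$ is an endomorphism acting as $A$ on the $N$-torsion.

The trace of $\varphi$ is $2$ modulo $N$, so it is not zero and the curves are ordinary. An ordinary elliptic curve over $\mathbb F_\ell$ has a canonical lift to $\Z_\ell$, to which all its endomorphisms lift \cite{Mes}. We obtain points $P_1,P_2\in Y(N)(\Q_\ell)$, which are algebraic because they have complex multiplication.

Identify $V^{\otimes2}/N$ with the endomorphisms of the $N$-torsion. Let $v=A'\otimes v'$, where $A'$ is $A$ or the identity and $v'\in V^{\otimes8}/N$ is arbitrary. Over $P_1$ and $P_2$ the element $A'$ is a divisor class, given by the graph of an endomorphism corrected by multiples of the two axes. So $v$ vanishes at the generic points of both fibres of $W_N$.

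Choose $D_i\in J(\overline\Q)$ with $ND_i=[P_i-\infty]$, and a divisor $D$ in the class $D_1-D_2$. By the choice of the points, $\sigma D-D$ has class $\tau$. Let $\phi$ be a function with divisor $ND-P_1+P_2$. Then $\sigma\{\phi\}-\{\phi\}=\tau$.

We claim that $\{\phi\}\tilde v\in\HH^{11}_{\rm nr}(F_N)$. It is unramified on $W_N$, because its only possible residues are the generic values of $\pm v$ over $P_1$ and $P_2$. A divisorial valuation of $F_N$ that does not lie over a cusp has a centre on the smooth variety $W_N$, so the class is unramified there. At a valuation over a cusp, $\phi$ is an $N$-th power in the completion. This proves the claim.

Corestriction preserves unramified classes, so $p^c\Psi(\{\phi\}\otimes v)$ is fixed by $\sigma$. It follows that $p^c\Psi(\tau\otimes v)=0$. As $A$, $A'$ and $v'$ vary, the elements $v$ span a subgroup containing $2(T/N)$, and $\tau$ was arbitrary. This contradicts the choice of $m$.
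\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Pullback along the maps that forget points is injective, so we may take $n=10$. Then $\sB$, $\sX^r$ and $\sY_j^*$ are varieties.

An involution of a genus one curve with rational quotient is determined by the image of $p_1$. Taking this image as an eleventh point identifies the function field of $\sY_1^*$ with $F$. So every $\xi\in\HH^{11}_{\rm nr}(F)$ belongs to $A^0(\sY_1^*)$.

The fixed field of $\iota_i$ is $F'(x_i)$, where $F'$ has transcendence degree $10$. Its unramified cohomology is that of $F'$, which vanishes in degree $11$. Thus the corestriction of $\xi$ to this field is zero, and $\xi$ is anti-invariant.

We now check the hypothesis of Lemma \ref{lift} with $h=1$. Let $j\geq2$. At every point of $\sB$ at least nine of the $x_i$ are distinct, so $A^0(Z_j)$ and $A^1(Z_j)$ are negligible by \eqref{negl}. The locus $y_1\cdots y_{10}=0$ is a union of strata each fixed by some $\iota_i$. So the same two groups are negligible for its complement $Z_j^*$.

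The fibres of $\sY_j^*\times\sX^r\to\sX^r$ are the varieties $Y_j^*=Z_j^*/\mathbb G_m$. We have $A^0(Y_j^*)\subset A^0(Z_j^*)$ and an exact sequence $A^0(Y_j^*)\to A^1(Y_j^*)\to A^1(Z_j^*)$. Hence $A^0(Y_j^*)$ and $A^1(Y_j^*)$ are negligible, and (A3) gives the hypothesis.

Consequently there is $c$, independent of $m$, such that
$$2^c\,\HH^{11}_{\rm nr}(F,\Z/p^m\Z)\cdot\kappa_{g-1}\ \subset\ \partial^{g-1}\Inv^{2g+8}(\sH_{g,10},\Z/p^m\Z).$$
The degree is $11+(g-2)+(g-1)=2g+8$. Multiplication by $\kappa_{g-1}$ is injective, so by Proposition \ref{KS} the group $\Inv^{2g+8}(\sH_{g,10},\Z/p^m\Z)$ is infinite for some $m$.

By the norm residue theorem \cite{Voe}, the sequence
$$0\to\HH^d(E,\Z/p^{m-1}\Z)\to\HH^d(E,\Z/p^m\Z)\to\HH^d(E,\Z/p\Z)\to0$$
is exact for every $d$ and every field $E\supset k_0$. It induces a left exact sequence on invariants. If $\Inv^{2g+8}(\sH_{g,10},\Z/p\Z)$ were finite, the same would therefore hold for every $m$, a contradiction.
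\end{proof}

\end{document}
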